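# THE VALUE-INEQUALITY CRITERION FOR MAXIMAL DIVISORIAL SETS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Ishii showed that an inequality between two divisorial valuations need not imply the inclusion of their maximal divisorial sets. For a non-singular affine variety of any dimension, we determine the divisors $E$ for which the implication holds after both valuations are multiplied by a common integer, the smaller one being a multiple of $\operatorname{val}_E$. They are exactly the divisors of plt type. For any other $E$, every large multiple of $\operatorname{val}_E$ gives a counterexample. An example over $\mathbb C^4$ shows that the common multiplier cannot be omitted.

## 1. INTRODUCTION

In [12], Ishii attached to a divisorial valuation $v$ over an affine variety $X$ the maximal divisorial set $C_X(v)$ in the arc space. She reduced the generalized Nash problem to expressing the inclusion $C_X(v)\supset C_X(u)$ in terms of $v$ and $u$. The inclusion implies $v\le u$, that is, $v(f)\le u(f)$ for all regular functions $f$. The converse holds when $v$ is toric ([11], [12]), but [12, Theorem 4.3] gives a pair over $\mathbb C^2$ for which it fails.

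J. Fernández de Bobadilla, M. Pe Pereira and P. Popescu-Pampu [10] found a further counterexample over $\mathbb C^2$ and proved that the inclusion there depends only on combinatorial data. For varieties with group actions the problem is studied in [3] and [8]. Minimal models are used to exclude inclusions in [4] and [6]. If $E$ is a prime divisor on a non-singular $X$ itself, a theorem of M. Mustaţă [19] says that the converse holds for all multiples of $\operatorname{val}_E$ exactly when $E$ has rational singularities.

We treat an arbitrary divisor $E$ over a non-singular affine variety $X$. Put $v=\operatorname{val}_E$. Our main result, Theorem 5.1, is the following dichotomy. If $E$ is of plt type, there is an integer $m\geq 1$ such that
$$kv\le u\iff C_X(mkv)\supset C_X(mu)$$
for all $k\ge1$ and all divisorial valuations $u$. If $E$ is not of plt type, then for every large $k$ there is $u\ge kv$ for which the inclusion fails for all $m\geq 1$. In particular, every non-monomial exceptional divisor over $\mathbb C^2$ yields counterexamples of Ishii's kind. We do not describe which individual inclusions hold when $E$ is not of plt type.

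The main work is to construct the inclusions. Following the steps of a minimal model program, we deform an arc until it meets $E$ only at general points, and then let these points collide. The deformations come from free rational curves in the smooth locus of a klt Fano variety, whose existence is proved in a recent preprint of Z. Xu [20].

The second section characterizes divisors of plt type by log discrepancies. The third treats collisions and the fourth constructs the deformations. The main theorem is proved in the fifth section. The sixth gives a divisor of plt type over $\mathbb C^4$ for which $m$ must be divisible by 3.

We work over $\mathbb C$ and write $\mathbb N=\{1,2,\dots\}$. Throughout, $X=\operatorname{Spec}A$ is a non-singular affine variety of dimension $n$. For singularities of pairs we follow [16].

## 2. MAXIMAL DIVISORIAL SETS AND DIVISORS OF PLT TYPE

**Definition 2.1** ([12])**.** A *divisorial valuation* over a variety $Z$ is $u=q\operatorname{val}_F$, where $q\in\mathbb N$ and $F$ is a prime divisor over $Z$. The *maximal divisorial set* $C_Z(u)\subset Z_\infty$ is the closure of the set of arcs $\alpha$ with $\operatorname{ord}_t\alpha^*=u$.

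For $Z=X$ we write $C(u)$, and we put $C(0)=X_\infty$. The *log discrepancy* of $u$ is $a(u)=q(k_F+1)$, where $k_F$ is the discrepancy of $F$ over $X$.

**2.2.** We use the following facts.

(a) Let $U\to Z$ be a birational morphism from a non-singular variety, and let $F\subset U$ be a non-singular prime divisor. Then $\operatorname{Cont}^q(F)$ has dense image in $C_Z(q\operatorname{val}_F)$ ([12, 2.9, 3.4]). Hence this set is irreducible, its $\mathbb C$-arcs are dense, and it decreases as $q$ increases.

(b) The set $C(u)$ is a cylinder of codimension $a(u)$. The generic point of an irreducible closed cylinder which does not dominate $X$ defines a divisorial valuation ([9], [7]).

(c) If $C(u)\supset C(u')$, then $u\le u'$ ([12, 3.11]). By (b), also $a(u)<a(u')$ unless $u=u'$.

**Definition 2.3.** Let $g:W\to Z$ be a projective birational morphism of normal varieties and $F\subset W$ a prime divisor. We say that $g$ *extracts* $F$ if $-F$ is $\mathbb Q$-Cartier and $g$-ample. Then $F$ contains the exceptional locus, which may be empty. If moreover $(W,F)$ is plt, we call $g$ a *plt blow-up* and say that $F$ is *of plt type* over $Z$. When $g(F)$ is a point, $F$ is also called a Kollár component.

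**2.4.** Suppose that $\pi:Y\to X$ extracts $E$, and let $v=\operatorname{val}_E$. Choose $l\in\mathbb N$ such that $\mathcal O_Y(-lE)$ is invertible and globally generated. The ideal $\mathfrak a=\{f\in A\mid v(f)\ge l\}$ satisfies $\mathfrak a\mathcal O_Y=\mathcal O_Y(-lE)$. For a divisorial valuation $u$ put $u(E)=u(\mathfrak a)/l$. Since $\operatorname{div}_Y(f)\ge v(f)E$ for $f\in A$, we have
$$u\ge kv\iff u(E)\ge k.\tag{2.4.1}$$
Since $K_Y+E=\pi^*K_X+a(v)E$, we have
$$a(u)=u(E)\,a(v)+a_{(Y,E)}(u),\tag{2.4.2}$$
where $a_{(Y,E)}$ is the log discrepancy with respect to $(Y,E)$.

The next characterization is essentially known; compare [2] and [17].

**Proposition 2.5.** *Let $v=\operatorname{val}_E$. Then $E$ is of plt type over $X$ if and only if*

$(*)$ *$a(u)>ka(v)$ for all $k\in\mathbb N$ and all divisorial $u\ge kv$ with $u\ne kv$.*

*Proof.* Suppose first that some $\pi:Y\to X$ extracts $E$. The pair $(Y,E)$ is plt exactly when $a_{(Y,E)}(u)>0$ for all $u$ not proportional to $v$. This implies $(*)$ by (2.4.1) and (2.4.2). Conversely, assume $(*)$ and let $u$ be not proportional to $v$. If $u(E)=0$, then $a_{(Y,E)}(u)=a(u)>0$. Otherwise replace $u$ by a multiple with $u(E)\in\mathbb N$, and apply $(*)$ with $k=u(E)$.

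It remains to show that $(*)$ allows us to extract $E$. We may assume that $E$ is exceptional. Put $\mathfrak a_j=\{f\in A\mid v(f)\ge j\}$ and $u(\mathfrak a_\bullet)=\inf_j u(\mathfrak a_j)/j$. If $k/r\le u(\mathfrak a_\bullet)$, then $ru\ge kv$, so $ra(u)\ge ka(v)$. By [13, §2],
$$\sup_j\ j\operatorname{lct}(\mathfrak a_j)=\inf_{u\text{ divisorial}}\frac{a(u)}{u(\mathfrak a_\bullet)}\ge a(v).$$
Choose $j$ and a rational number $c<\operatorname{lct}(\mathfrak a_j)$ with $cj>a(v)-1$. Let $\Delta$ be $c$ times the average of the divisors of sufficiently many general elements of $\mathfrak a_j$. Then $(X,\Delta)$ is klt, and $E$ has log discrepancy less than 1 for this pair. By [1, Corollary 1.4.3] there is a projective birational $\pi:Y\to X$, with $Y$ $\mathbb Q$-factorial, whose only exceptional divisor is $E$. As $X$ is non-singular, $-E$ is $\pi$-ample. □

## 3. COLLISIONS

**Definition 3.1.** A *wedge* on a variety $Z$ is a morphism $\phi:\operatorname{Spec}\mathbb C[[s,t]]\to Z$. Its *special arc* is $\phi(0,t)$.

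Let $u_1,\dots,u_r$ be divisorial valuations over $X$, with $r\geq1$. A wedge on $X$ is *of type* $(u_1,\dots,u_r)$ if there are distinct $t_1,\dots,t_r\in s\mathbb C[[s]]$ such that, for each $j$, the $\mathbb C((s))$-arc $\phi(s,t_j+t)$ lies in $C(u_j)$.

The next lemma applies a dimension count in the manner of [19] to schemes of jets at several points, which are familiar from [14].

**Lemma 3.2.** *Let $\alpha$ be the special arc of a wedge of type $(u_1,\dots,u_r)$. Then there is a divisorial valuation $w$ such that*
$$\alpha\in C(w),\qquad w(f)\ge\sum_j u_j(f)\quad(f\in A),\qquad a(w)\le\sum_j a(u_j).$$

*Proof.* Choose $N$ such that each $C(u_j)$ is the inverse image of a closed irreducible set $C_j$ in the jet scheme $X_{N-1}$. For $c\in\mathbb A^r$ put $P_c=\prod_j(t-c_j)^N$. Let $H\to\mathbb A^r$ be the relative Hom scheme with fibers
$$H_c=\operatorname{Hom}(\operatorname{Spec}\mathbb C[t]/(P_c),X).$$
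It is of finite type, and $H_0=X_{rN-1}$ has dimension $nrN$.

Let $V\subset\mathbb A^r$ be the open set where the $c_j$ are distinct. Then $H|_V=V\times(X_{N-1})^r$. Let $M$ be the closure in $H$ of $V\times\prod_j C_j$. It is irreducible of dimension $r+nrN-\sum a(u_j)$. Its fiber $M_0$ is cut out by $r$ equations. Hence every component of $M_0$ has codimension at most $\sum a(u_j)$ in $X_{rN-1}$. Let $\Sigma\subset X_\infty$ be the cylinder over $M_0$.

We claim that the $\mathbb C$-arcs in $\Sigma$ are exactly the special arcs of wedges of type $(u_1,\dots,u_r)$. Given such a wedge, put $P=\prod(t-t_j)^N$. Weierstrass division gives $\mathbb C[[s,t]]/(P)=\mathbb C[[s]][t]/(P)$. So the wedge defines a $\mathbb C[[s]]$-point of $H$ with generic point in $V\times\prod C_j$. Its closed point lies in $M_0$.

Conversely, let $\beta\in\Sigma$ be a $\mathbb C$-arc. Choose a $\mathbb C[[s]]$-point of $M$ through the jet of $\beta$, with generic point in $V\times\prod C_j$. It gives distinct $t_j\in s\mathbb C[[s]]$ and a morphism $\operatorname{Spec}\mathbb C[[s,t]]/(P)\to X$ which agrees with $\beta$ modulo $(s,P)$. The two glue to a morphism from $\operatorname{Spec}\mathbb C[[s,t]]/(sP)$. As $X$ is non-singular, this extends to a wedge. The wedge has the required type by the choice of $N$, which proves the claim.

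For a wedge $\phi$ of this type and $f\in A$, the series $\phi^*f$ is divisible by $\prod(t-t_j)^{u_j(f)}$. Therefore $f$ has order at least $\sum u_j(f)$ on all of $\Sigma$. Let $D$ be a component of $\Sigma$ containing $\alpha$. It does not dominate $X$, so its generic point defines a divisorial valuation $w\ge\sum u_j$. Finally $D\subset C(w)$, so $a(w)\le\operatorname{codim}D\le\sum a(u_j)$. □

**Corollary 3.3.** *Let $E$ be of plt type and $v=\operatorname{val}_E$. The special arc of a wedge of type $(k_1v,\dots,k_rv)$ lies in $C(kv)$, where $k=\sum k_j$.*

*Proof.* The valuation of Lemma 3.2 satisfies $w\ge kv$ and $a(w)\le ka(v)$. By Proposition 2.5, $w=kv$. □

## 4. WEDGES AT A PLT BLOW-UP

**Theorem 4.1** (Z. Xu [20, Theorem 1.1])**.** *Let $V$ be a projective klt variety of positive dimension with $-K_V$ ample. Then there is a non-constant morphism $f:\mathbb P^1\to V_{\rm reg}$ such that $f^*T_V$ is globally generated.*

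The proof in [20] uses logarithmic bend-and-break, for which see [5]. We deduce a local statement about arcs.

**Proposition 4.2.** *Let $Z$ be a klt variety, $g:W\to Z$ a plt blow-up extracting an exceptional divisor $F$, and $B\subset Z$ a closed subset of codimension at least 2. Then there is $d\in\mathbb N$ with the following property. For every multiple $m$ of $d$, each $\mathbb C$-arc in a dense open subset of $C_Z(m\operatorname{val}_F)$ is the special arc of a wedge $\phi$ with $\phi^{-1}(B)\subset\{0\}$.*

*Proof.* We may shrink $Z$ around the generic point of $T=g(F)$. So assume that $Z=\operatorname{Spec}R$ and that $T$ is non-singular.

*Step 1: the cone.* For $j\in\mathbb Z$ let $I_j=\{f\in R\mid\operatorname{val}_F(f)\ge j\}$. Put
$$\mathcal Z=\operatorname{Spec}\bigoplus_{j\in\mathbb Z}I_j\tau^{-j},\qquad \mathcal Z_0=\{\tau=0\}=\operatorname{Spec}\bigoplus_{j\ge0}I_j/I_{j+1}.$$
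These are varieties, because $-F$ is $g$-ample and $\operatorname{val}_F$ is a valuation. The morphism $\tau:\mathcal Z\to\mathbb A^1$ is flat. The group $\mathbb G_m$ acts, giving $I_j\tau^{-j}$ weight $j$.

Let $\Gamma$ be a general fiber of $\mathcal Z_0\to T$. Its dimension is $\operatorname{codim}_ZT\ge2$. It is the orbifold cone over the corresponding fiber of the log Fano fibration $(F,\operatorname{Diff}_F)\to T$, polarized by $-F|_F$. It is klt, and for some $r\in\mathbb N$ the sheaf $\omega_\Gamma^{[r]}$ is generated by a form of weight $ra$, where $a>0$ is the log discrepancy of $F$ over $Z$. For these standard facts see [17, §2.4] and [18, §2]. There $T$ is a point, and one reduces to that case by cutting $Z$ with $\dim T$ general hyperplanes.

Let $\overline\Gamma=\operatorname{Proj}\mathcal O(\Gamma)[z]$ with $\deg z=1$. It is the quotient by $\mathbb G_m$ of $\Gamma\times\mathbb A^1$ minus the vertex. The stabilizers are finite. They are trivial in codimension one, since the action on $\Gamma$ is faithful. Hence $\overline\Gamma$ is klt, and $-K_{\overline\Gamma}\sim_{\mathbb Q}\mathcal O(a+1)$ is ample.

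Let $J\subset R$ be the ideal of $B$. The initial forms of the elements of $J$ define a closed subset of $\mathcal Z_0$. This is the central fiber of the closure of $B\times\mathbb G_m$ in $\mathcal Z$, so its dimension is at most $\dim B$. Let $B_0$ be its union with the locus of vertices and the non-smooth locus of $\mathcal Z_0\to T$. Then $B_0$ is $\mathbb G_m$-stable, and $B_0\cap\Gamma$ has codimension at least 2 in $\Gamma$.

*Step 2: homogeneous wedges on the cone.* Call a morphism $\gamma:\mathbb A^2\to\mathcal Z_0$ *good of degree $m$* if

1. $\gamma(cp)=c^m\cdot\gamma(p)$ for $c\in\mathbb G_m$ and $p\in\mathbb A^2$;
2. $\gamma(\mathbb A^2\setminus0)$ is disjoint from $B_0$;
3. the bundle $\mathcal T_\gamma$ on $\mathbb P^1$, to which $\gamma^*T_{\mathcal Z_0}|_{\mathbb A^2\setminus0}$ descends, is globally generated.

Take a free rational curve $f:\mathbb P^1\to\overline\Gamma_{\rm reg}$ by Theorem 4.1. A general deformation of $f$ is free and avoids any given closed subset of codimension at least 2 ([15, II.3.7]). We may thus assume that $f$ avoids the closure of $B_0\cap\Gamma$ and the locus of non-trivial stabilizers. Then $\mathcal O(1)$ is invertible along $f$, of some degree $d>0$. So $f$ lifts to a morphism $\mathbb A^2\to\Gamma\times\mathbb A^1$, homogeneous of degree $d$. Its first component $\gamma$ satisfies (1) and (2).

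By the Euler sequence, the tangent bundle of $\Gamma\times\mathbb A^1$ descends to an extension of $f^*T_{\overline\Gamma}$ by $\mathcal O_{\mathbb P^1}$. This is globally generated, and so is its direct summand coming from $T_\Gamma$. The bundle $\mathcal T_\gamma$ is an extension of a trivial bundle, coming from $T$, by that summand. Hence $\gamma$ is good.

Morphisms of degree $d$ satisfying (1) and (2) are the sections of the smooth morphism
$$\big((\mathbb A^2\setminus0)\times(\mathcal Z_0\setminus B_0)\big)/\mathbb G_m\longrightarrow\mathbb P^1,$$
where $c$ acts by $(c,c^d)$. The normal bundle of the section $\gamma$ is $\mathcal T_\gamma$. Since $H^1(\mathcal T_\gamma(-1))=0$, evaluation at $(0,1)$ is smooth at $\gamma$. Therefore there is a dense open set $\Omega\subset\mathcal Z_0$, each point of which is $\gamma(0,1)$ for some good $\gamma$ of degree $d$. Using $\gamma(s^e,t^e)$, we get the same for every degree $m=de$.

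*Step 3: leading terms of arcs.* Fix such an $m$. An arc $\alpha\in C_Z(m\operatorname{val}_F)$ has order at least $mj$ on $I_j$. It therefore lifts to an arc $\tilde\alpha$ on $\mathcal Z$, given by $f\tau^{-j}\mapsto t^{-mj}\alpha^*f$.

The morphism $C_Z(m\operatorname{val}_F)\to\mathcal Z_0$, $\alpha\mapsto\tilde\alpha(0)$, is dominant. Indeed, its image is $\mathbb G_m$-stable by rescaling $t$, and no non-zero homogeneous function vanishes at the image of the generic arc. So the condition $\tilde\alpha(0)\in\Omega$ defines a dense open subset. Let $\alpha$ be a $\mathbb C$-arc in it, and choose a good $\gamma$ of degree $m$ with $\gamma(0,1)=\tilde\alpha(0)$.

*Step 4: lifting.* Write the blow-up of $\mathbb A^2$ at the origin as $S=((\mathbb A^2\setminus0)\times\mathbb A^1)/\mathbb G_m$, where $c\cdot(p,\sigma)=(cp,c^{-1}\sigma)$. Let $\mathcal Z^\circ$ be the smooth locus of $\tau$. It contains $\mathcal Z_0\setminus B_0$. Put
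$$\mathcal Y=\{(p,\sigma,\zeta)\in(\mathbb A^2\setminus0)\times\mathbb A^1\times\mathcal Z^\circ\mid\tau(\zeta)=\sigma^m\}/\mathbb G_m,$$
where $c$ acts on $\zeta$ through $c^m$. Then $\mathcal Y\to S$ is smooth. As $R$ has weight zero, there is also a morphism $\mathcal Y\to Z$.

Base change from $\mathbb A^2$ to $\operatorname{Spec}\mathbb C[[s,t]]$. Let $P\subset S$ be the exceptional curve and $L$ the strict transform of $\{s=0\}$. The morphism $\gamma$ gives a section of $\mathcal Y$ over $P$, along which the relative tangent bundle is $\mathcal T_\gamma$. The formula $t\mapsto((0,1),t,\tilde\alpha(t))$ gives a section over $L$. They agree at $P\cap L$, so they define a section over the divisor $P+L$.

For $i\ge1$, the ideal of $iP+L$ in $(i+1)P+L$ has square zero and is isomorphic to $\mathcal O_{\mathbb P^1}(i-1)$. The obstruction to extending a section from the first divisor to the second lies in $H^1(\mathcal T_\gamma(i-1))=0$. We obtain compatible sections over all $iP+L$, and hence a homomorphism
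$$\phi^*:R\longrightarrow\varprojlim_i H^0(\mathcal O_{iP+L})=\varprojlim_i\mathbb C[[s,t]]/s(s,t)^{i-1}=\mathbb C[[s,t]].$$
This wedge has special arc $\alpha$.

For $f\in I_j$ with class $\bar f\in I_j/I_{j+1}$, the identity $f=\sigma^{mj}\cdot f\tau^{-j}$ shows that
$$\phi^*f=\gamma^*\bar f+(\text{terms of degree}>mj).$$
By (2), the initial forms of the elements of $\phi^*J$ have no common zero outside the origin. So $\phi^*J$ generates an ideal of finite colength, which means $\phi^{-1}(B)\subset\{0\}$. □

## 5. THE VALUE-INEQUALITY CRITERION

**Theorem 5.1.** *Let $E$ be a prime divisor over a non-singular affine variety $X$, and let $v=\operatorname{val}_E$. Let $k$ range over $\mathbb N$ and $u$ over the divisorial valuations over $X$. The following are equivalent:*

(i) *there is $m\in\mathbb N$ such that, for all $k$ and $u$,*
$$kv\le u\iff C(mkv)\supset C(mu);$$

(ii) *whenever $kv\le u$, there is $m\in\mathbb N$ with $C(mkv)\supset C(mu)$;*

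(iii) *whenever $kv\le u$ and $u\ne kv$, we have $a(u)>ka(v)$;*

(iv) *$E$ is of plt type over $X$.*

*If these conditions hold, there is also $c\in\mathbb N$ such that $(k+c)v\le u$ implies $C(kv)\supset C(u)$.*

*If they fail, then for every sufficiently large $k$ there is $u\ge kv$ such that $C(mkv)\not\supset C(mu)$ for all $m\in\mathbb N$.*

*Proof.* The implication (i)⇒(ii) is clear, (ii)⇒(iii) follows from 2.2(c), and (iii)⇔(iv) is Proposition 2.5.

Suppose that (iii) fails. Take $u_0\ge k_0v$ with $u_0\ne k_0v$ and $a(u_0)\le k_0a(v)$, and let $k>k_0$. A maximal divisorial set is closed and stable under rescaling $t$. It therefore contains the constant arc at every point of the center of its valuation. The center of $u_0$ lies in that of $v$. So a constant wedge at a closed point of the center of $u_0$ is of type $(u_0,(k-k_0)v)$.

Lemma 3.2 now gives $u\ge u_0+(k-k_0)v$ with $a(u)\le ka(v)$. In particular $u\ge kv$ and $u\ne kv$. The last assertion of the theorem follows from 2.2(c).

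From now on assume (iv). Let $Y$, $l$ and $\mathfrak a$ be as in 2.4. Take a projective log resolution $\mu:Y_0\to Y$ of $(Y,E)$, with exceptional divisors $F_1,\dots,F_p$. Let $F_0$ be the strict transform of $E$, and write $\mu^*E=\sum_{j=0}^p\lambda_jF_j$. Thus $\lambda_0=1$ and $\lambda_j\in\mathbb Q_{\ge0}$. We need the following lemma.

**Lemma 5.2.** *For each $j$ there is $m_j\in\mathbb N$ such that, for every multiple $q$ of $m_j$, we have $q\lambda_j\in\mathbb Z$ and*
$$C(q\operatorname{val}_{F_j})\subset C(q\lambda_jv).$$

*Proof.* This is trivial if $j=0$ or $\lambda_j=0$. Put $D=\sum_{j\ge1}F_j$. Since $Y$ is klt,
$$K_{Y_0}+D=\mu^*K_Y+\sum_{j\ge1}a_jF_j,\qquad a_j>0.$$
Run a $(K_{Y_0}+D)$-minimal model program over $Y$ with scaling. For small $\varepsilon>0$ it is also a program for the klt pair $(Y_0,D-\varepsilon\sum a_jF_j)$, as the two log canonical divisors are proportional over $Y$. Since $\mu$ is birational, the program terminates by [1, Corollary 1.4.2].

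All pairs in the program are $\mathbb Q$-factorial and dlt. By the negativity lemma, all of $F_1,\dots,F_p$ are contracted. Number them in the order of their contraction, and use the same symbols for strict transforms. We argue by descending induction on $j$, and may assume $\lambda_j>0$.

Let $g:W\to Z$ be the divisorial contraction of $F=F_j$. Then $-F$ is $g$-ample. Let $b$ be a common multiple of $m_{j+1},\dots,m_p$, with $b=1$ if $j=p$. Put $\Delta=(1-1/b)\sum_{i>j}F_i$. Then $(W,F+\Delta)$ is plt and $(Z,\Delta)$ is klt. Let $B\subset Z$ be the union of the singular loci of $Z$ and of the reduced divisor $F_0+\sum_{i>j}F_i$. It has codimension at least 2.

We pass to a cyclic cover in order to make contact orders divisible by $b$. Shrink $Z$ around the generic point of $g(F)$ so that $r\sum_{i>j}F_i=\operatorname{div}(h)$ for some $r\in\mathbb N$ and some regular function $h$. Let $\rho:Z'\to Z$ and $\rho_W:W'\to W$ be the normalizations in the field $\mathbb C(Z)(h^{1/(rb)})$. Let $F'$ be the reduced inverse image of $F$. As the cover is Galois, $\rho_W^*F=eF'$ for some $e\in\mathbb N$.

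In codimension one, $\rho$ has ramification index $b$ along the $F_i$ with $i>j$ and is unramified elsewhere. Hence
$$K_{Z'}=\rho^*(K_Z+\Delta),\qquad K_{W'}+F'=\rho_W^*(K_W+F+\Delta).$$
By [16, 5.20], $Z'$ is klt and $(W',F')$ is plt. In particular the components of $F'$ are disjoint. Since $F'$ is a union of fibers of $W'\to Z'$, and these fibers are connected, the components have disjoint images. Remove all but one of these images from $Z'$. Then $W'\to Z'$ is a plt blow-up extracting a prime exceptional divisor, still denoted by $F'$.

Apply Proposition 4.2 to this blow-up and to $\rho^{-1}(B)$. Let $d$ be the resulting integer, and put $m_j=de$. Let $q=me$ with $d\mid m$. At a general point of $F'$, the map $\rho_W$ is given in formal coordinates by $(y_1,y_2,\dots,y_n)\mapsto(y_1^e,y_2,\dots,y_n)$. So by 2.2(a), the image of $C_{Z'}(m\operatorname{val}_{F'})$ in $X_\infty$ is dense in $C(q\operatorname{val}_F)$.

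Consequently there is a dense set of $\mathbb C$-arcs $\alpha\in C(q\operatorname{val}_F)$ with two properties. First, $\operatorname{ord}_t\alpha^*\mathfrak a=lq\lambda_j$. Second, $\alpha$ is the image of the special arc of a wedge $\phi$ on $Z$ which factors through $Z'$ and satisfies $\phi^{-1}(B)\subset\{0\}$. It suffices to prove that $q\lambda_j\in\mathbb Z$ and that these arcs lie in $C(q\lambda_jv)$.

Since $Z$ maps to $Y$, the ideal $\mathfrak a\mathcal O_Z$ is invertible, with divisor $l(F_0+\sum_{i>j}\lambda_iF_i)$. Its pull-back by $\phi$ is principal. After replacing $s$ by a power, the theorems of Weierstrass and Puiseux give a generator
$$\prod_\nu(t-t_\nu)^{n_\nu},\qquad t_\nu\in s\mathbb C[[s]]\text{ distinct},\qquad\sum_\nu n_\nu=lq\lambda_j.$$
The arc $\phi_\nu=\phi(s,t_\nu+t)$ has order $n_\nu>0$ on $\mathfrak a$, and its origin is outside $B$. So its origin lies on exactly one $F_i$ with $i=0$ or $i>j$. Its contact order $c_\nu$ with $F_i$ satisfies $n_\nu=l\lambda_ic_\nu$.

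If $i>j$, then $b\mid c_\nu$, because $\phi^*h$ is an $rb$-th power and has order $rc_\nu$ along $\phi_\nu$. In either case, 2.2(a) and the induction hypothesis show that $n_\nu/l$ is an integer and that the image of $\phi_\nu$ in $X_\infty$ lies in
$$C(c_\nu\operatorname{val}_{F_i})\subset C((n_\nu/l)v).$$
Thus $q\lambda_j=\sum n_\nu/l$ is an integer, and Corollary 3.3 gives $\alpha\in C(q\lambda_jv)$. □

*End of the proof of Theorem 5.1.* Let $m$ be a common multiple of the $m_j$. Let $w$ be any divisorial valuation, and let $w_j$ be its value on the divisor $F_j\subset Y_0$. Then $w(E)=\sum\lambda_jw_j$. Put $w'_j=m\lfloor w_j/m\rfloor$ and $k'=\sum\lambda_jw_j'$. We claim that
$$C(w)\subset C(k'v).\tag{5.1.1}$$

We may assume $k'>0$. A dense set of $\mathbb C$-arcs of $C(w)$ lift to $Y_0$ with contact order $w_j$ along each $F_j$. Take such an arc, and choose formal coordinates at its origin in which the $F_j$ through that point are coordinate hyperplanes. Along the arc, the coordinate defining $F_j$ is $t^{w_j}\epsilon_j(t)$ with $\epsilon_j(0)\neq0$. Replace it by
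$$(t-(j+1)s)^{w'_j}\,t^{w_j-w'_j}\,\epsilon_j(t),$$
and leave the other coordinates unchanged. This defines a wedge with the given special arc.

If $\lambda_jw_j'>0$, the arc of this wedge at $t=(j+1)s$ has contact order $w'_j$ with $F_j$. By Lemma 5.2 its image lies in $C(\lambda_jw'_jv)$. Corollary 3.3 proves (5.1.1).

If $u\ge kv$ and $w=mu$, then $k'=mu(E)\ge mk$ by (2.4.1). Hence $C(mu)\subset C(mkv)$. The converse implication in (i) is 2.2(c).

Finally put $c=m\sum\lambda_j$. If $u\ge(k+c)v$ and $w=u$, then $k'\ge u(E)-c\ge k$. Hence $C(u)\subset C(kv)$. □

**5.3.** Over a point of a non-singular surface, the divisors of plt type are those of weighted blow-ups. Indeed, if $(Y,E)$ is plt, then $E$ is the last exceptional curve created on the minimal resolution of $Y$, so it meets at most two others. By [16, 4.15] the dual graph is then a chain. This means that $\operatorname{val}_E$ is monomial in suitable local coordinates. The converse is clear.

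So every non-monomial exceptional divisor over $\mathbb C^2$ falls under the last assertion of Theorem 5.1. The pair of [12, Theorem 4.3] violates (iii), as both of its valuations have log discrepancy 7.

## 6. AN EXAMPLE OVER $\mathbb C^4$

For toric divisors and for divisors of plt type on $X$ itself one can take $m=1$, by [12, 3.11] and [19]. We show that this is false in general. The obstruction is a monodromy; topological obstructions for surfaces appear in [4].

**6.1 (Construction).** Let $X=\mathbb C^4$ be the space of binary cubic forms $c_0x^3+c_1x^2y+c_2xy^2+c_3y^3$, and let $\delta$ be the discriminant. On the open set $c_0\ne0$, a form is uniquely written as
$$c_0\big((x+by)^3+p(x+by)y^2+qy^3\big).$$
In the coordinates $(c_0,b,p,q)$ we have $\delta=-c_0^4(4p^3+27q^2)$. Let $v=\operatorname{val}_E$ be the monomial valuation with weights $(0,0,2,3)$ in these coordinates. Then $a(v)=5$ and $v(\delta)=6$.

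**Theorem 6.2.** *For this divisor $E$ the following hold:*

(i) *$E$ is of plt type over $X$;*

(ii) *for every $k\in\mathbb N$ there is a divisorial valuation $u\ge kv$ such that $C(mkv)\not\supset C(mu)$ for every $m$ prime to 3.*

*Proof.* (i) Consider the pair $(X,\frac56\operatorname{div}\delta)$ and blow up the origin. The exceptional divisor gets the coefficient $\frac56\cdot4-3=\frac13$. The new pair is locally the product of $(\mathbb A^1,\frac13\{0\})$ and $(\mathbb P^3,\frac56\{\delta=0\})$.

The surface $\{\delta=0\}\subset\mathbb P^3$ is singular only along the twisted cubic. There it is locally the product of a line and an ordinary cusp. Resolving the cusp gives a log resolution on which $E$ has coefficient 1 and all other divisors have smaller coefficients. Hence $a(w)\ge\frac56w(\delta)$ for all divisorial $w$, with equality only for multiples of $v$. If $w\ge kv$, it follows that $a(w)\ge5k$, with equality only for $w=kv$. Now apply Proposition 2.5.

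(ii) For linear forms $\ell_1,\ell_2$ put $\Phi(\ell_1,\ell_2)=\ell_1^3+\ell_2^3$. Write $\ell_i=e_i(x+r_iy)$ and $\theta=e_1^3/(e_1^3+e_2^3)$. Then $c_0=e_1^3+e_2^3$, $b=\theta r_1+(1-\theta)r_2$, and
$$p=3\theta(1-\theta)(r_1-r_2)^2,\qquad q=\theta(1-\theta)(1-2\theta)(r_1-r_2)^3.$$
Therefore, for $f\in A$, the polynomial $\Phi^*f$ is divisible by $\det(\ell_1,\ell_2)^{v(f)}$.

Consider the arc $\alpha(t)=tx^3+t^{3k-1}y^3$. We have $\alpha(t^3)=\Phi(tx,t^{3k-1}y)$, and the determinant of this pair is $t^{3k}$. Hence $\operatorname{ord}_t\alpha^*f\ge kv(f)$ for all $f\in A$.

With $l$ and $\mathfrak a$ as in 2.4, let $u$ be the valuation of the cylinder of arcs congruent to $\alpha$ modulo $t^{kl+1}$. Then $\alpha\in C(u)$ and $u(\mathfrak a)\ge kl$. So $u\ge kv$ by (2.4.1). The arc $\beta(t)=\alpha(t^m)$ lies in $C(mu)$. Put $N=mk$. We show that $\beta\notin C(Nv)$ when $3\nmid m$.

The set $C(Nv)$ is the closure of the cylinder
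$$U=\{\operatorname{ord}c_0=0,\ \operatorname{ord}p\ge2N,\ \operatorname{ord}q\ge3N,\ \operatorname{ord}\delta=6N\},$$
which is defined by conditions on $6N$-jets. Suppose that $\beta\in C(Nv)$. Then $\beta$ is a coefficientwise limit of polynomial arcs $\beta_i\in U$ of degree at most $6N$. The polynomials $t^{-6N}\delta(\beta_i)$ converge to $t^{-6N}\delta(\beta)=-27$. So for large $i$, the roots of $\beta_i(t)$ in $\mathbb P^1$ form an unramified triple covering of $0<|t|\le1$.

This covering is trivial. Indeed, near $t=0$ the substitution $x/y+b=t^Nz$ gives the equation $z^3+t^{-2N}pz+t^{-3N}q=0$, whose roots at $t=0$ are distinct.

For large $i$, the loops $\beta_i|_{|t|=1}$ and $\beta|_{|t|=1}$ are homotopic in $X\setminus\{\delta=0\}$. So the roots of $\beta(t)$ have trivial monodromy as well. But they are given by $(x/y)^3=-t^{m(3k-2)}$, and are cyclically permuted when $3\nmid m$. This is a contradiction. □

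Thus the value inequality fails to imply the inclusion at every multiple of this $v$, although one common multiplier repairs all these failures. The multiplier in Theorem 5.1 is therefore necessary.
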